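# Decidability Dichotomies for Vector Addition Systems with Presburger Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector addition systems with states (VASS) have a decidable reachability problem. Nested zero tests preserve decidability, while two independent zero tests destroy it. We determine which Presburger-definable transitions can be added to VASS. If transitions may be applied to any counters and conjoined, then reachability is Ackermann-complete when all of them are *open*, and undecidable otherwise. Openness is strictly weaker than monotonicity. In particular, reachability is decidable with arbitrarily many tests such as $x\neq y$. We then classify the extensions of this maximal class by polyhedral transitions, and by arbitrary Presburger tests, on designated counters. Each extension is Ackermann-complete or undecidable, according to an effective geometric criterion. The decidable cases include nested zero tests combined with arbitrary linear disequality tests. In all decidable cases, non-reachability is certified by a semilinear inductive invariant.

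**Index Terms.** Vector Addition Systems, Nested Zero Tests, Disequality Tests, Reachability, Dichotomy

## I. Introduction

Vector addition systems with states (VASS) are finite automata with counters over $\mathbb N$ that can be incremented and decremented. They are equivalent to Petri nets. Their reachability problem is decidable [17], [11], [12] and Ackermann-complete [16], [8], [15]. Leroux showed that non-reachability always has a semilinear inductive invariant as a certificate [13], [14]. With two zero-testable counters the problem becomes undecidable [19].

Much work has explored the models between these extremes. Reinhardt proved decidability for nested zero tests, where a test on counter $j$ also tests all counters below $j$ [21]; see also [5]. Akshay et al. studied hierarchies of inhibitor, reset and transfer arcs [1]. Blondin and Raskin proved a dichotomy for classes of affine updates, in which only permutation matrices preserve decidability [4]. In a different direction, reachability was recently shown decidable with a stack [10] and with branching [3].

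The closest work is by Guttenberg, Czerwiński and Lasota [9]. They obtain an Ackermannian bound for nested zero tests, and they bring up the general question of which transitions a VASS may have without losing decidability. Their answer is a sufficient condition: transitions must be approximable by semilinear sets in an asymptotic sense, and those on cycles must be monotone.

The test $x\ne y$ is not monotone. It can be simulated by keeping $|x-y|$ in a zero-testable counter, but two such tests then need two zero tests that are not nested. Splitting it into $x<y$ and $x>y$ does not help, since order tests on arbitrary counters are undecidable. Disequality tests have been studied for a single counter compared with constants [2], [6]. We know of no earlier decidability result for general VASS with disequality tests between counters.

**Our contribution.** We give conditions that are both necessary and sufficient. Call a transition *open* if every step it allows is allowed again after a large shift in any nonnegative direction.

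1. For Presburger transitions applicable to all counters, reachability is decidable exactly when all of them are open (Theorem III.3). The open tests are exactly the positive Boolean combinations of linear disequalities and congruences.
2. Polyhedral transitions on designated counters can be added to the open ones exactly when their cones of monotonicity form a chain and every step starts or ends near its cone (Theorem III.4). This one criterion covers zero tests, order tests, resets, transfers, copies and affine updates.
3. Arbitrary Presburger tests on designated counters can be added exactly when a certain finite graph is acyclic (Theorem III.5).

All decidable cases are Ackermann-complete. They follow from one theorem on transitive closures (Theorem V.3), in which monotonicity is required only for shifts whose entries are zero or large. This extends the Ackermannian reachability bound of [9]. We do not recover the bounds of [9] for fixed dimension, or its decision procedure for semilinearity.

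The algorithm is a KLM decomposition. Asymptotic approximation, basic labels and period variables come from [9]. The rank and the use of Rackoff's induction [20] to find pumps follow [16], and nesting transitive closures goes back to [21]. The new ingredients are the weakened monotonicity, the approximation of one relation *within* a larger one, and a reduction that treats each sign region of the guards in its own coordinates.

**Outline of the paper.** Section II contains preliminaries. Section III defines the models and states the dichotomies. Section IV collects tools for approximation. Section V derives a general upper bound from the theorem on transitive closures, which Section VI proves. Section VII proves the dichotomies and treats related problems. Section VIII concludes.

## II. Preliminaries

We write $\|x\|$ for the maximum norm and $x[i]$ for the $i$-th coordinate. "$x\ge K$ on $J$" means that $x[i]\ge K$ for all $i\in J$.

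For a finite list $F$ of integer vectors, $\mathbb N(F)$ is the set of its combinations with coefficients in $\mathbb N$. The set $\mathbb N_{\ge1}(F)$ consists of the combinations in which all coefficients are positive. Both are $\{0\}$ if $F$ is empty.

A set $b+\mathbb N(F)$ is *linear*, with base $b$ and periods $F$. It is *simple* if $F$ is linearly independent, and its *dimension* is the rank of $F$. A *semilinear* set is a finite union of linear sets. Its dimension is the largest of their dimensions, with $\dim\emptyset=-1$.

We use the following standard facts [7], [14]. All the constructions involved are primitive recursive.

- The semilinear sets are the Presburger-definable sets. Each is defined by a Boolean combination of congruences and atoms $\varphi(x)\ge\beta$, where $\varphi$ is an integer linear form. Each is a finite union of simple linear sets.
- Dimension is independent of the representation and monotone under inclusion. If $b'+\mathbb N(F')\subseteq b+\mathbb N(F)$, then $F'$ lies in the rational cone generated by $F$.
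- The nonnegative integer solutions of a system of linear equations form a finite union of sets $b+\mathbb N(H)$, where $H$ lists the minimal nonzero homogeneous solutions. In a solvable system, a variable is unbounded if and only if it is positive in some member of $H$.

Given finitely many forms and a modulus, call a linear set *aligned* if its periods are divisible by the modulus and each form is either nonnegative on all periods or nonpositive on all periods. Every semilinear set is a finite union of aligned simple linear sets. To see this, split it by residues and by the signs of the forms before decomposing it.

**Limits.** For a semilinear set $S$, an integer vector $z$ and a rational vector $m$, write
$$z+\infty m\in S\quad\text{if}\quad z+j!\,m\in S\text{ for all large }j.$$
This condition can be read off a formula for $S$. An atom $\varphi\ge\beta$ with $\varphi(m)\ne0$ is true or false according to the sign of $\varphi(m)$. All other atoms, and all congruences, have the value they have at $z$.

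**Programs and complexity.** A *program* is a LOOP program with non-recursive subroutines, so it computes a primitive recursive function. By the time bounds of Meyer and Ritchie [18], a program can be evaluated in time Ackermannian in the sizes of the program and its input. Consequently, a problem is in the class $\mathfrak F_\omega$ of [22] if from each instance we can construct, in primitive recursive time, a program that solves that instance.

## III. VASS with Presburger Transitions

A *machine* with $d$ counters is a finite directed multigraph whose edges $e$ carry Presburger relations $R(e)\subseteq\mathbb N^d\times\mathbb N^d$. An edge from $p$ to $q$ allows the step $p(x)\to q(y)$ if $(x,y)\in R(e)$. The *effect* of the step is $y-x$. We write $\mathrm{Rel}(q,q')$ for the set of pairs $(x,y)$ with $q(x)\to^*q'(y)$. A *test* $T\subseteq\mathbb N^k$ is identified with the relation $\{(x,x)\mid x\in T\}$.

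**Definition III.1.** A Presburger relation $R$ is *stable under* a vector $m\ge0$ if $(x,y)+\infty(m,m)\in R$ for all $(x,y)\in R$. It is *open* if it is stable under every $m\ge0$.

Monotone relations, and so all VASS updates, are open. Conjunctions and disjunctions of open relations are open. The relations $x\ne y$ and $x'\ne2x$ are open but not monotone.

**Lemma III.2.** A Presburger test is open if and only if it is a positive Boolean combination of linear disequalities and congruences.

*Proof.* Disequalities and congruences are open. Conversely, let $T$ be open, and let $b+\mathbb N(F)$ be a linear piece of $\mathbb N^k\setminus T$. Put $w=\sum_{f\in F}f$. If $x\in\mathbb N^k$ lies in the coset $b+\mathbb Z(F)$, then $x+jw\in b+\mathbb N(F)$ for all large $j$, so $x\notin T$. Thus $T$ is the complement in $\mathbb N^k$ of finitely many cosets. Each coset is defined by a conjunction of equations and congruences. ∎

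**Transitions on all counters.** Let $\Gamma$ be a set of Presburger relations $R\subseteq\mathbb N^k\times\mathbb N^k$, where $k$ may vary. In a *symmetric $\Gamma$-machine*, each label is a conjunction of updates $x_i'=x_i+c$ and of relations from $\Gamma$ applied to tuples of distinct counters.

**Theorem III.3.** Reachability for symmetric $\Gamma$-machines is Ackermann-complete if every member of $\Gamma$ is open, and undecidable otherwise.

When $\Gamma$ consists of tests, this is a classification of ordinary VASS with additional guards.

**Transitions on designated counters.** By Theorem III.3, a transition that is not open has to be confined to particular counters, as nested zero tests are. Fix $k$ and a finite set $\Gamma$ of relations on $\mathbb N^k$. A *$\Gamma$-machine* has any number $d\ge k$ of counters. Each of its labels is an open Presburger relation on all $d$ counters, possibly conjoined with a member of $\Gamma$ on the first $k$ counters.

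A nonempty relation $R$ is *polyhedral* if it is a conjunction of linear inequalities and congruences. Let $C(R)$ be the cone of nonnegative rational pairs $(a,b)$ that satisfy the homogeneous parts of these inequalities. The *cone of monotonicity* of $R$ is
$$\mathrm{Mon}(R)=\{m\mid(m,m)\in C(R)\}.$$

**Theorem III.4.** Let $\Gamma$ be a finite set of polyhedral relations. Reachability for $\Gamma$-machines is Ackermann-complete if both of the following conditions hold, and undecidable otherwise.

1. *Nested:* the cones $\mathrm{Mon}(R)$, $R\in\Gamma$, are totally ordered by inclusion.
2. *Anchored:* for all $R\in\Gamma$ and $(a,b)\in C(R)$, we have $a\in\mathrm{Mon}(R)$ or $b\in\mathrm{Mon}(R)$.

Nested zero tests satisfy both conditions. Hence reachability is Ackermann-complete for VASS with nested zero tests and arbitrary linear disequality tests.

A zero test on $x$, a reset of $x$ and a transfer out of $x$ are all anchored, with the same cone $\{x=0\}$. The single assignment $x:=2y+3z$ also satisfies the conditions, as does the single test $x\le y\le z$. The assignments $x:=2x$ and $x:=x+y$ are not anchored. Resets of two different counters are not nested.

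For a set $\Gamma$ of tests and $a,b\in\mathbb Q_{\ge0}^k$, say that $a$ *breaks* $b$, written $a\rhd b$, if for some $T\in\Gamma$ and $p\in\mathbb Z^k$,
$$p+\infty b\in T\quad\text{and}\quad p+n!\,b+\infty a\notin T\ \text{ for all large }n.$$
This depends only on the signs that the forms occurring in $\Gamma$ take on $a$ and $b$. So $\rhd$ is described by a computable finite graph.

**Theorem III.5.** Let $\Gamma$ be a finite set of Presburger tests. Reachability for $\Gamma$-machines is Ackermann-complete if $\rhd$ is acyclic, and undecidable otherwise.

The criteria of all three theorems are expressible in linear arithmetic, and hence decidable for finite $\Gamma$. The upper bounds also hold when $\Gamma$ is part of the input.

## IV. Approximation Toolbox

**Definition IV.1.** A set $Y$ *fills* the linear set $L=b+\mathbb N(F)$ if for all $x\in L$ and $w\in\mathbb N_{\ge1}(F)$ there is a *threshold* $N$ such that $x+jw\in Y$ for all $j\ge N$.

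In the terminology of [9], $L$ is an asymptotic overapproximation of $Y\cap L$. Two sets that fill the same linear set have a common point in it. The next lemma is a version of the intersection lemma of [9].

**Lemma IV.2.** If $Y$ fills $L$, then it fills every linear set $L'\subseteq L$ of the same dimension. Thresholds for $L'$ are computable from thresholds for $L$.

*Proof.* Let $F$ and $F'$ be the periods of $L$ and $L'$. Let $x\in L'$ and $w\in\mathbb N_{\ge1}(F')$. The cone of $F'$ lies in the cone of $F$ and has the same span. So $w$ is in the relative interior of the cone of $F$, and $\kappa w\in\mathbb N_{\ge1}(F)$ for some computable $\kappa\ge1$. Apply the hypothesis to $\kappa w$ and each of the points $x+iw$ with $0\le i<\kappa$. ∎

**Definition IV.3.** An *approximator for $X$ within $Y$* consists of two programs. Given a semilinear set $S$, the first returns finitely many linear subsets of $S$ that together cover $X\cap S$ and are each filled by $Y$. The second computes thresholds for these sets.

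In our applications, $X$ describes runs that obey some bookkeeping, and $Y$ describes runs that need not obey it. Shifting a run may destroy the bookkeeping, so we cannot insist on $X=Y$.

Whenever $X\cap S\ne\emptyset$, an approximator produces an element of $Y\cap S$. An approximator for $X$ within itself therefore decides whether $X\cap S$ is empty. Every semilinear set has an approximator within itself.

**Lemma IV.4.** Approximators are effectively closed under finite unions, intersection with semilinear sets, affine images and finite products, where each operation is applied to both $X$ and $Y$. Hence they are closed under composition of relations and under images by semilinear relations. If the arguments are instances of one parametrized program, then one program handles all finite lists of parameters.

*Proof.* Unions and intersections with semilinear sets are immediate. For an affine image, approximate on the preimage of $S$, and map the resulting bases and lists of periods. Note that every point certified by a threshold then comes with a computable preimage in $Y$.

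Now consider $X_1\times\dots\times X_t$ within $Y_1\times\dots\times Y_t$, with projections $\pi_i$. We may assume that $S$ is linear. Run the $i$-th approximator on $\pi_i(S)$. For every choice of outputs $L_1,\dots,L_t$, split $S\cap(L_1\times\dots\times L_t)$ into linear sets $S'$.

Suppose that $\dim\pi_i(S')=\dim\pi_i(S)$ for all $i$. Since $\pi_i(S')\subseteq L_i\subseteq\pi_i(S)$, Lemma IV.2 shows that $Y_i$ fills $\pi_i(S')$. So the product fills $S'$, and we output $S'$.

Otherwise, process $S'$ in the next round. The sum of the dimensions of the projections has decreased, so the number of rounds is bounded in advance. ∎

**Lemma IV.5.** An approximator within $Y$ can be modified so that the base of every output set lies in $Y$.

*Proof.* Split each output $L$ into simple linear sets. Pass those of smaller dimension than $L$ to the approximator again. By Lemma IV.2, $Y$ fills each of the others.

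For such a set $b+\mathbb N(F)$, let $N$ be a threshold for $b$ and $w=\sum_{f\in F}f$. Output $b+Nw+\mathbb N(F)$. The remainder is covered by the sets $b+if+\mathbb N(F\setminus\{f\})$ with $f\in F$ and $i<N$, and we pass these to the approximator again. The dimension drops in every round. ∎

## V. Stratified Machines and Robust Relations

In this section we define a class of machines containing all the decidable cases, and we reduce its reachability problem to a statement about transitive closures. A vector $m\in\mathbb N^d$ is a *direction* of a set $Z$ if $p+\mathbb Nm\subseteq Z$ for some $p$.

**Definition V.1.** A machine is *stratified* if it comes with Presburger sets $\mathbb N^d=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_s$ and a level $\mathrm{lev}(e)\le s$ for each edge, such that:

- **S1.** $R(e)$ is stable under every direction of $Z_{\mathrm{lev}(e)}$.
- **S2.** Every step $p(x)\to q(y)$ of the machine can be made by an edge $e$ with $x\in Z_{\mathrm{lev}(e)}$ or $y\in Z_{\mathrm{lev}(e)}$.

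For nested zero tests, $Z_i$ is the set of vectors whose first $i$ entries are zero.

**Definition V.2.** Let $c\in\mathbb N$. A shift $m\in\mathbb N^n$ is *admissible* for a pair $(x,y)$ if every entry of $m$ is either $0$ or at least $c(1+\|y-x\|)$. A relation $Y$ on $\mathbb N^n$ is *$c$-robust* if $(x+m,y+m)\in Y$ whenever $(x,y)\in Y$ and $m$ is admissible for $(x,y)$.

**Theorem V.3.** Let $X$ and $Y$ be relations on $\mathbb N^n$, with $Y$ reflexive, transitive and $c$-robust. From $n$, $c$ and an approximator for $X$ within $Y$, one can construct in primitive recursive time an approximator for $X^*$ within $Y$.

The proof is in Section VI. We first derive the upper bound from it.

**Theorem V.4.** Given a stratified machine and states $q,q'$, one can construct in primitive recursive time an approximator for $\mathrm{Rel}(q,q')$ within itself. In particular, reachability for stratified machines is in $\mathfrak F_\omega$.

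*Proof.* Add a *clock* counter that increases by $\|\delta\|$ at every step of effect $\delta$. The machine remains stratified, with the sets $Z_i\times\mathbb N$. We project the clock away at the end.

Write all labels using congruences with a common modulus and atoms $\varphi(x)+\psi(\delta)\ge\beta$, where $x$ is the source and $\delta$ is the effect. Decompose each $Z_i$ into simple linear sets that are aligned with the modulus and the forms $\varphi$.

A *node* is a triple $v=(q_v,i_v,L_v)$, where $q_v$ is a state and $L_v$ is a piece of $Z_{i_v}$. Let $Y_i(q,q')$ be the reachability relation obtained using only edges of level at most $i$.

**Robustness at a node.** Let $(q,i,L)$ be a node, with $L=p+\mathbb N(f_1,\dots,f_n)$. The map $\iota(u)=p+\sum_j u[j]f_j$ is a bijection from $\mathbb N^n$ to $L$. The relation
$$\hat Y=\{(u,u')\mid(\iota(u),\iota(u'))\in Y_i(q,q)\}$$
is reflexive and transitive. We claim that it is $c$-robust for a computable $c$.

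Take a run witnessing $(u,u')\in\hat Y$, and let $\ell$ be the increase of its clock. Then $\ell\le c_1\|u'-u\|$ for a constant $c_1$ that depends only on $L$. Every step $(x,x+\delta)$ of the run satisfies $\|\delta\|\le\ell$ and $\|x-\iota(u)\|\le\ell$.

Let $\mu$ be admissible for $(u,u')$, and put $m=\sum_j\mu[j]f_j$. Consider an atom with $\varphi(m)>0$. By alignment, $\varphi$ is nonnegative on all $f_j$. Therefore
$$\varphi(m)\ge c(1+\|u'-u\|)\qquad\text{and}\qquad\varphi(x)+\psi(\delta)\ge\varphi(p)-c_2\ell,$$
where $c_2$ depends only on the atom. For $c$ large enough, the atom is thus true at source $x+jm$ for all $j\ge1$. Symmetrically, an atom with $\varphi(m)<0$ is false for all $j\ge1$. The other atoms and the congruences do not depend on $j$.

So the label of the step has the same truth value at $(x+jm,x+\delta+jm)$ for all $j\ge1$. The vector $m$ is a direction of $Z_i$, and hence of $Z_0,\dots,Z_i$. By S1 the label holds for some $j\ge1$, and so it holds for $j=1$. The whole run can therefore be shifted by $m$, which proves the claim.

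**Eliminating nodes.** List the nodes as $v_1,\dots,v_N$ in order of nondecreasing level. For nodes $u,v$, let $X^0_{uv}$ be the union of the relations $R(e)\cap(L_u\times L_v)$ over all edges from $q_u$ to $q_v$ of level at most $\max(i_u,i_v)$. Define
$$X^t_{uv}=X^{t-1}_{uv}\ \cup\ X^{t-1}_{uv_t}\circ\big(X^{t-1}_{v_tv_t}\big)^*\circ X^{t-1}_{v_tv},$$
where composition is from left to right and the star is taken on $L_{v_t}$.

By induction on $t$ we construct an approximator for $X^t_{uv}$ within $Y_i(q_u,q_v)$, where $i$ is the largest level among $u,v,v_1,\dots,v_t$. For $t=0$ the relation is a semilinear subset of $Y_i(q_u,q_v)$.

For the induction step, write $v_t=(q,i',L)$. By the ordering of the nodes, $X^{t-1}_{v_tv_t}$ is approximated within $Y_{i'}(q,q)$. Pull both relations back along $\iota$, apply Theorem V.3 using the claim, and map the result forward. Lemma IV.4 handles the compositions and the union.

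Finally, take any nonempty run, and annotate each configuration with a node of the highest level that contains it. By S2, every step lies in the corresponding relation $X^0_{uv}$. Hence $\mathrm{Rel}(q,q')$ is the union of the $X^N_{uv}$ with $q_u=q$ and $q_v=q'$, together with the identity if $q=q'$. This gives the required approximator. Running it on a single pair $(x,y)$ decides reachability. ∎

## VI. Approximating Transitive Closures

In this section we prove Theorem V.3. Fix $X$, $Y$, $n$ and $c$.

**Setup.** A *scheme* $G$ consists of:

- a set $A\subseteq\{1,\dots,n\}$ of *live* counters, the other counters being *dead*;
- a finite directed multigraph $(Q,E)$, with a value for every dead counter at every state;
- a linear set $D_e=b_e+\mathbb N(F_e)\subseteq\mathbb Z^A$ for every edge $e$.

A *configuration at $q$* is a vector in $\mathbb N^n$ whose dead counters have the values given at $q$. An *$X$-step* along an edge $e$ from $p$ to $q$ is a pair $(x,y)\in X$ of configurations at $p$ and $q$ whose effect $(y-x)|_A$ lies in $D_e$.

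An *$X$-run* is a sequence of $X$-steps along a path, each starting where the previous one ends. We define $Y$-steps and $Y$-runs in the same way. Let $X_G(q,q')$ be the set of source–target pairs of $X$-runs from $q$ to $q'$, including empty runs.

An *assignment* $z$ gives a number $z_e$ to each edge and a number $z_f$ to each period of each edge. Its effect is
$$\Delta(z)=\sum_e z_eb_e+\sum_f z_ff.$$
It is a *flow from $p$ to $p'$* if, at every state $q$, the incoming minus the outgoing edge values sum to $[q=p']-[q=p]$. It is a *circulation* if these sums all vanish.

**Rank.** The *cycle space* of a strongly connected component (SCC) is the space of effects of its rational circulations, with negative values allowed. The *rank* of $G$ is $|A|$ plus the largest dimension of a cycle space. It is at most $2n$.

**Lemma VI.1.** Suppose that a scheme $G'$ with live counters $A'\subseteq A$ maps to $G$ by a graph morphism, and that each label of $G'$ is contained in the projection to $A'$ of the label of its image. Then every cycle space of $G'$ lies in the projection of a cycle space of $G$.

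*Proof.* Let $e'$ map to $e$. The periods of $e'$ lie in the span of $F_e|_{A'}$, and so does $b_{e'}-b_e|_{A'}$. Moreover, an SCC maps into an SCC, and the edge values of a circulation map to those of a circulation. ∎

**Proposition VI.2.** For every $r$ one can construct a program $P_r$ that, given a scheme $G$ of rank at most $r$ and states $q,q'$, acts as an approximator for $X_G(q,q')$ within $Y$.

Theorem V.3 follows by applying $P_{2n}$ to the scheme with all counters live, one state, and one loop labelled $\mathbb Z^n$. We prove the proposition by induction on $r$, after three lemmas.

**Plans.** A *plan* $\pi$ is a sequence of $Y$-steps $(u_t,u'_t)$ along a path. Consecutive steps need not fit together. The plan is *$J$-linked*, for $J\subseteq A$, if $u'_t$ and $u_{t+1}$ always agree on $J$. Let $\Delta(\pi)$ be the sum of the effects of its steps, and put
$$\theta(\pi)=(c+2)\sum_t\big(1+\|u_t\|+\|u'_t\|\big).$$

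**Lemma VI.3 (Replay).** Let $\pi$ be $J$-linked. Let $x$ be a configuration at its first state that agrees with its first source on $J$ and is at least $\theta(\pi)$ on $A\setminus J$. Then admissible shifts of the steps of $\pi$ form a $Y$-run from $x$. The same holds backwards from a prescribed target.

*Proof.* Start at $x$ and add the effects in turn. The shift needed for step $t$ is zero on $J$ and on the dead counters. On every other counter it is at least
$$\theta(\pi)-\sum_{t'}\|u'_{t'}-u_{t'}\|-\|u_t\|\ \ge\ c\,(1+\|u'_t-u_t\|).\qquad∎$$

Call $G$ *basic* if, for every edge $e$, the effects of $Y$-steps along $e$ fill $D_e$ and include $b_e$. We also require the thresholds and the witnessing steps to be computable.

**Lemma VI.4.** Let $G$ be basic and strongly connected. Let $z$ be an integer flow from $p$ to $p'$, possibly with negative entries, and let $h$ be an integer circulation with all entries positive. For all $j$ above a computable bound, one can compute a plan from $p$ to $p'$ with effect $\Delta(z)+j\Delta(h)$.

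*Proof.* Choose $j_1$ such that $z+j_1h$ is positive. For $j\ge j_1$, Euler's theorem gives a path from $p$ to $p'$ that uses each edge $e$ exactly $z_e+jh_e$ times. Give the first occurrence of $e$ the effect
$$b_e+\sum_{f\in F_e}(z_f+j_1h_f)f+(j-j_1)\sum_{f\in F_e}h_ff,$$
and give all other occurrences the effect $b_e$. Since $G$ is basic, these are effects of $Y$-steps once $j-j_1$ exceeds the relevant thresholds. ∎

**Finding pumps.** The next lemma takes the place of a coverability algorithm. It uses neither monotonicity nor a bound on the size of steps.

**Lemma VI.5.** Let $G$ be basic and strongly connected. Given a state $q$, a set $I\subseteq A$, values $a\in\mathbb N^I$ and a number $K$, a program can compute one of the following:

1. a $Y$-run from $q$ to $q$ that starts with $a$ on $I$ and ends at least $K$ on $A$;
2. a number $B$ such that, in every $X$-run from $q$ that starts with $a$ on $I$, some counter in $I$ stays below $B$ throughout.

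*Proof.* For a finite set $\Lambda$ of $Y$-steps, a *$\Lambda$-run* is a $Y$-run made of admissible shifts of members of $\Lambda$. The $\Lambda$-runs of a given length from a given configuration can be enumerated. We construct increasing numbers $B_j$ and increasing finite sets $\Lambda_j$ with the following property.

> $(*_j)$ Let $J\subseteq I$ with $|J|\le j$, and let $x$ be a configuration at a state $p$ with $x\ge B_j$ on $A\setminus J$. Suppose some $X$-run from $p$ has a source that agrees with $x$ on $J$, and every counter of $J$ is at least $B_j$ somewhere along it. Then a $\Lambda_j$-run of length at most $B_j$ leads from $x$ to a configuration at $q$ that is at least $K$ on $A$.

Let $\Lambda_0$ contain one $Y$-step for each edge. For every state $p$, choose a plan $\pi_p$ over $\Lambda_0$ along a simple path from $p$ to $q$. By Lemma VI.3, the number $B_0=|Q|+K+\max_p\theta(\pi_p)$ satisfies $(*_0)$.

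Assume $(*_j)$. A *pattern* consists of an edge, a set $J\subseteq I$, source values in $\{0,\dots,B_j-1\}^J$, and target values in $\{0,\dots,B_j\}^J$. A target value $B_j$ means "at least $B_j$". Each pattern is a semilinear condition on steps, and there are finitely many patterns.

Using the approximator for $X$, extend $\Lambda_j$ to a set $\Lambda_{j+1}$ that contains a matching $Y$-step for every pattern matched by an $X$-step. Put $\ell=|Q|B_j^n$ and
$$B_{j+1}=B_j+\ell+\max\{\theta(\pi)\mid\pi\text{ is a plan over }\Lambda_{j+1}\text{ of length at most }\ell\}.$$

To verify $(*_{j+1})$ we may assume $J\ne\emptyset$, since otherwise $(*_j)$ applies. Cut the given $X$-run at the first configuration where the set $H$ of counters in $J$ with value at least $B_j$ is nonempty.

In the prefix, delete the portions between repetitions of the same state with the same values on $J$. At most $\ell$ steps remain. Replace each by a member of $\Lambda_{j+1}$ with the same pattern. The result is a $J$-linked plan, which we replay from $x$.

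We reach a configuration that is at least $B_j$ on $(A\setminus J)\cup H$ and agrees with the $X$-run on $J\setminus H$. The counters in $J\setminus H$ have not yet reached $B_j$, so they do so in the remaining suffix. Now $(*_j)$, applied to $J\setminus H$, completes the run.

Finally, let $B=B_{|I|}$. Let $x$ be the configuration at $q$ that equals $a$ on $I$ and $B$ on $A\setminus I$. Search the $\Lambda_{|I|}$-runs of length at most $B$ from $x$ for a run as in (1). If there is none, $(*_{|I|})$ gives (2). ∎

If $I=\emptyset$, the search always succeeds. By reversing all steps, the lemma also holds backwards.

We now describe $P_r$.

**Cleaning.** For each edge $e$, Lemmas IV.4 and IV.5 approximate the effects of $X$-steps along $e$ within the effects of $Y$-steps along $e$. Run this approximator on $D_e$, and replace $e$ by parallel edges labelled with the outputs. The new scheme is basic and has the same relations $X_G(q,q')$. By Lemma VI.1 its rank has not increased.

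The relation $X_G(q,q')$ is a finite union of compositions whose factors are single edges and relations $X_C(p,p')$ of SCCs $C$. By Lemma IV.4 and the transitivity of $Y$, it suffices to approximate each factor within $Y$.

A single edge is handled by the approximator for $X$. An SCC without edges gives a semilinear subset of the identity, which lies in $Y$. So from now on $G$ is basic, strongly connected, and has at least one edge.

**Characteristic system.** Let $S$ be the semilinear input of the approximator. Restrict it to pairs of configurations at $q$ and $q'$, and split it into simple linear sets. We may thus assume that $S=s_0+\mathbb N(s_1,\dots,s_t)$ is simple.

The system $\mathrm{Char}$ has nonnegative integer variables $\lambda_1,\dots,\lambda_t$ and $z$. With $(x,y)$ abbreviating $s_0+\sum_i\lambda_is_i$, it states that
$$z\text{ is a flow from }q\text{ to }q'\qquad\text{and}\qquad(y-x)|_A=\Delta(z).$$
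Every $X$-run from $q$ to $q'$ with source–target pair in $S$ induces a solution. If there is no solution, we output nothing.

Let $I$ be the set of live counters whose source value is constant on $S$, and let $a\in\mathbb N^I$ be these values. Define $I'$ and $a'$ in the same way for the target.

**Perfectness.** The instance is *perfect* if the following conditions hold.

- **R1.** Every $\lambda_i$ is unbounded in $\mathrm{Char}$.
- **R2.** Every entry of $z$ is unbounded in $\mathrm{Char}$.
- **R3.** We have $Y$-runs $\mathsf{up}$ and $\mathsf{up}_0$ from $q$ to $q$, both starting with $a$ on $I$. On $I$, the first ends above $\|a\|$ and the second ends at least $\theta(\mathsf{up})$. Symmetrically, we have $Y$-runs $\mathsf{dwn}$ and $\mathsf{dwn}_0$ from $q'$ to $q'$, both ending with $a'$ on $I'$. On $I'$, the first starts above $\|a'\|$ and the second starts at least $\theta(\mathsf{dwn})$.

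Two runs are needed at each end. Without monotonicity, $\mathsf{up}$ need not be repeatable from its own target. The run $\mathsf{up}_0$ leads to values from which it is repeatable.

**Decomposition.** We check the three conditions in order.

*R1.* If some $\lambda_i$ is bounded, replace $S$ by the finitely many sets obtained by fixing its value, and process these in the next round. Their dimension is smaller than that of $S$.

*R2.* Suppose that some entries of $z$ are bounded. We record them in the control state. The scheme $G'$ has states $(p,w)$, where $w$ gives each bounded variable a value between $0$ and its maximum.

An edge $e$ from $p$ to $p'$ yields an edge from $(p,w)$ to $(p',w')$ whenever $w'-w$ is

- $1$ on $z_e$, if this variable is bounded;
- nonnegative on the bounded periods of $e$;
- zero elsewhere.

The label of this edge is
$$b_e+\sum_{f\in F_e\text{ bounded}}(w'-w)_f\,f+\mathbb N(\text{unbounded periods of }e).$$
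Every $X$-run with source–target pair in $S$ lifts to a run from $(q,0)$ to some $(q',w)$.

We show that the rank drops. Let $W$ be the cycle space of $G$. Let $W'\subseteq W$ be the space of effects of rational circulations that vanish on the bounded variables. Inside an SCC of $G'$ the vector $w$ is constant, so all cycle spaces of $G'$ lie in $W'$.

Suppose that $W'=W$. By strong connectivity there is a circulation $z$ with all entries positive. Choose a circulation $z'$ with the same effect that vanishes on the bounded variables. Then $z-z'$, together with $\lambda=0$, solves the homogeneous version of $\mathrm{Char}$ over $\mathbb Q$, and it is positive on the bounded variables.

Add a large multiple of a nonnegative homogeneous solution that is positive on all unbounded variables, and clear denominators. The result is a nonnegative homogeneous solution that is positive on a bounded variable, a contradiction. Hence $G'$ has smaller rank. We call $P_{r-1}$ on $G'$ and $S$, for each final state $(q',w)$.

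*R3.* Apply Lemma VI.5 twice forwards and twice backwards. If all four calls return runs, then R3 holds. Otherwise we obtain a number $B$ such that every $X$-run with source–target pair in $S$ keeps some live counter below $B$.

For each $i\in A$, build a scheme $G_i$ with states $Q\times\{0,\dots,B-1\}$. In $G_i$ the counter $i$ is dead, and its value is the second component of the state. An edge $e$ from $p$ to $p'$ yields edges from $(p,v)$ to $(p',v')$, labelled with the linear pieces of
$$\{\delta|_{A\setminus\{i\}}\mid\delta\in D_e,\ \delta[i]=v'-v\}.$$
Every $X$-run with source–target pair in $S$ lifts to some $G_i$. By Lemma VI.1, each $G_i$ has smaller rank than $G$. We call $P_{r-1}$ on $G_i$ and $S$, for all pairs of states $(q,v)$ and $(q',v')$.

The decomposition for R2 needs $\dim W\ge1$, and the one for R3 needs $A\ne\emptyset$. So neither occurs when $r=0$.

If the instance is perfect, write the solutions of $\mathrm{Char}$ as a union of sets $b+\mathbb N(H)$, and output their images under the map to $(x,y)$. These images lie in $S$ and cover $X_G(q,q')\cap S$.

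**Correctness.** It remains to prove the following lemma.

**Lemma VI.6.** $Y$ fills every set that is output for a perfect instance, with computable thresholds.

*Proof.* Take a solution of $\mathrm{Char}$ with source–target pair $(x,y)$, and take $h\in\mathbb N_{\ge1}(H)$. By R1 and R2, all entries of $h$ are positive.

Let $(h_x,h_y)$ be the combination of the periods of $S$ given by $h$. Then $h_x$ is zero on $I$ and at least $1$ on $A\setminus I$. Likewise, $h_y$ is zero on $I'$ and at least $1$ on $A\setminus I'$. Both vanish on the dead counters, which we omit from the notation. The circulation in $h$ has effect $\eta=h_y-h_x$.

Each of the four runs of R3 induces a circulation with the same effect. By Lemma VI.4 we can choose $g>\|\Delta(\mathsf{up})\|,\|\Delta(\mathsf{dwn})\|$ and a plan $\mathsf{diff}$ from $q$ to $q$ with
$$\Delta(\mathsf{diff})=g\eta-\Delta(\mathsf{up})-\Delta(\mathsf{dwn}).$$
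The same lemma gives a number $j_0$ and, for $j_0\le j<j_0+g$, plans $\rho_j$ from $q$ to $q'$ with
$$\Delta(\rho_j)=y-x+j\eta-\Delta(\mathsf{up}_0)-\Delta(\mathsf{dwn}_0).$$

Fix such a $j$. Put $x_t=x+(j+tg)h_x$ and $y_t=y+(j+tg)h_y$. The plan
$$\mathsf{up}_0\ \ \mathsf{up}^t\ \ \mathsf{diff}^{\,t}\ \ \rho_j\ \ \mathsf{dwn}^t\ \ \mathsf{dwn}_0$$
has effect $y_t-x_t$. We show that for large $t$ its factors can be replayed one after another from $x_t$. Below, $O(1)$ is bounded by a computable constant that does not depend on $t$.

*The beginning.* The vector $x_t$ equals $a$ on $I$ and is at least $tg$ elsewhere. So $\mathsf{up}_0$ can be replayed as an $I$-linked plan.

After $i\le t$ further copies of $\mathsf{up}$, the counters in $I$ are at least $\theta(\mathsf{up})$, because $\mathsf{up}$ increases them. The other counters are at least
$$tg-i\|\Delta(\mathsf{up})\|-O(1)\ \ge\ t-O(1).$$
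Hence every copy of $\mathsf{up}$ can be replayed as an $\emptyset$-linked plan. We arrive at $t\,(gh_x+\Delta(\mathsf{up}))+O(1)$, and every entry of $gh_x+\Delta(\mathsf{up})$ is at least $1$.

*The end.* Symmetrically, $\mathsf{dwn}^t\,\mathsf{dwn}_0$ can be replayed backwards from $y_t$. Its source is $t\,(gh_y-\Delta(\mathsf{dwn}))+O(1)$, and every entry of $gh_y-\Delta(\mathsf{dwn})$ is at least $1$.

*The middle.* Each copy of $\mathsf{diff}$, and also $\rho_j$, starts within $O(1)$ of the segment between the two points just found. All live counters there are at least $t-O(1)$. So these plans can be replayed as $\emptyset$-linked plans.

By transitivity, $(x_t,y_t)\in Y$ for all $t$ above a computable bound. The numbers $j+tg$ include all sufficiently large integers, so this gives a threshold. ∎

**Complexity.** All loops in $P_r$ have bounds that are computed in advance. Lemmas IV.4 and IV.5 and the treatment of R1 use a number of rounds bounded by a dimension, and Lemma VI.5 is a bounded search. The only subroutines are primitive recursive operations on semilinear sets, the approximator for $X$, and $P_{r-1}$.

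Thresholds are obtained by repeating the computation and following the origin of the output set in question. Hence $P_{2n}$ is a program built from $2n+1$ copies of one fixed template. This proves Proposition VI.2 and Theorem V.3. ∎

## VII. The Dichotomies and Related Problems

All the models contain VASS, so they are Ackermann-hard [8], [15]. By Theorem V.4 it remains to stratify the machines when a criterion holds, and to prove undecidability when it fails.

*Proof of Theorem III.3.* If every member of $\Gamma$ is open, then so is every label. The machine is then stratified with $s=0$.

Otherwise there are $R\in\Gamma$, $(x,y)\in R$ and $m\ge0$ with $(x,y)+\infty(m,m)\notin R$. Scale $m$ to an integer vector divisible by the modulus of $R$. Then $(x+jm,y+jm)\in R$ for only finitely many $j$. Replacing $(x,y)$ by the last such pair, we may assume that membership holds only for $j=0$.

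Store a number $j$ as $jm$ in a block of counters. To test it for zero, add $x$, apply $R$ together with the update of effect $y-x$, and subtract $y$. Two such blocks simulate a two-counter machine. ∎

**Undecidability on designated counters.** A *multiplicative machine* has one register holding a positive integer. It can test non-divisibility by a constant. It can also multiply by a reduced fraction $\alpha/\beta$, blocking if the result is not an integer. Halting is undecidable for these machines [19].

Non-divisibility tests are open. The full relation is open too, so after halting we can jump to a fixed target configuration. It therefore suffices to simulate multiplication exactly.

**Lemma VII.1.** Reachability is undecidable for machines with open labels that can also perform the tests of a set for which $\rhd$ has a cycle.

*Proof.* Scale the vectors of the cycle to integer vectors divisible by all moduli. Let $a\rhd b$ be consecutive on the cycle, with witnesses $T$ and $p$.

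Add a large multiple of $b$ to $p$, so that every atom has a constant truth value on $p+\mathbb Nb$. Then $p+vb\in T$ for all $v\in\mathbb N$. Moreover, there is $K$ such that
$$p+ua+vb\notin T\qquad\text{whenever }v\ge1\text{ and }u>Kv,$$
because all atoms there evaluate as they do at $p+vb+\infty a$.

We use two extra counters $u,v$ and keep the designated counters equal to $x=ua+vb$. Initially $u$ holds the register and $v=0$. Apply the transition
$$\exists n\ge1:\quad u'=u-\beta n,\quad v'=v+\alpha n,\quad x'=x+n(\alpha b-\beta a),\quad(u'=0\ \vee\ u'>K\alpha n).$$
This transition is open: a shift does not change $n$, and it either leaves $u'$ unchanged or makes it large.

Now add $p$, test $T$, and subtract $p$. The test succeeds if and only if $u'=0$. In that case $v'$ is exactly $\alpha/\beta$ times the old register. For the next multiplication, exchange the roles of $u$ and $v$ and move to the next pair of the cycle. ∎

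**Lemma VII.2.** If a polyhedral relation $R\in\Gamma$ is not anchored, then reachability for $\Gamma$-machines is undecidable.

*Proof.* Take $(a,b)\in C(R)$ with $a,b\notin\mathrm{Mon}(R)$, scaled to integer vectors divisible by the modulus. Fix $(p,p')\in R$. For $n\ge1$ and $\mu,\nu\in\mathbb N$, consider the pair
$$(p,p')+n(a,b)+\mu(a,a)+\nu(b,b).$$
It lies in $R$ if $\mu=\nu=0$. Each of $(a,a)$ and $(b,b)$ violates a homogeneous inequality of $R$. So there is $K$ such that membership in $R$ implies
$$\mu\le K(n+\nu)\qquad\text{and}\qquad\nu\le K(n+\mu).\tag{1}$$

Again keep $x=ua+vb$. This time start with $u=0$ and the register in $v$. First apply the open transition of Lemma VII.1, with the roles of $(u,a)$ and $(v,b)$ exchanged. Afterwards $u\ge1$, and either $v=0$ or $v>Ku$.

Next add $p$, apply $R$ conjoined with the open relation
$$\exists n\ge1:\quad u'=u-n,\quad v'=v+n,\quad x'=x+p'-p+n(b-a),\quad(u'=0\ \vee\ u'>Kn),$$
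and subtract $p'$. The pair submitted to $R$ is the one above, with $\mu=u'$ and $\nu=v$.

The second inequality of (1) gives $v\le Ku$, so $v=0$. The first then gives $u'\le Kn$, so $u'=0$. The only possible execution therefore multiplies the register by exactly $\alpha/\beta$ and returns it to $v$. This execution exists whenever $\beta$ divides the register. ∎

*Proof of Theorem III.4.* Suppose that both conditions hold. List the cones of monotonicity as $M_1\supseteq\dots\supseteq M_s$.

Every polyhedron is the sum of a polytope and its recession cone. By anchoring, there is therefore a computable $\rho$ such that every pair in every $R\in\Gamma$ has its source or its target within distance $\rho$ of $\mathrm{Mon}(R)$.

Let $Z_i$ be the set of vectors whose first $k$ entries are within distance $\rho$ of $M_i$. This set is Presburger, and the first $k$ entries of each of its directions lie in $M_i$. Give level $i$ to an edge that uses a relation $R$ with $\mathrm{Mon}(R)=M_i$, and level $0$ to an open edge. Then S1 and S2 hold.

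If anchoring fails, apply Lemma VII.2. If nesting fails, choose $a\in\mathrm{Mon}(R)\setminus\mathrm{Mon}(R')$ and $b\in\mathrm{Mon}(R')\setminus\mathrm{Mon}(R)$.

Fix $(p,p+\delta)\in R$. A $\Gamma$-machine can perform the test $T=\{x\mid(x,x+\delta)\in R\}$ by applying $R$ with effect $\delta$ and then subtracting $\delta$. The pair $T,p$ witnesses $b\rhd a$. In the same way, $R'$ yields a test that witnesses $a\rhd b$. Now apply Lemma VII.1. ∎

*Proof of Theorem III.5.* If $\rhd$ has a cycle, apply Lemma VII.1. So assume that it is acyclic.

Partition $\mathbb Q^k_{\ge0}$ into *cells* according to the signs of the coordinates and of the forms in $\Gamma$. A *face* of a cell is a cell contained in its closure. We have:
$$\text{if }a\rhd b\text{ and }f\text{ lies in a face of the cell of }b,\text{ then }a\rhd f.\tag{2}$$
Indeed, each form either vanishes on $f$ or has the same sign on $f$ as on $b$. So it suffices to replace the witness $p$ by $p+n!\,b$ for a large $n$.

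Draw an arc from each cell to the cells it breaks and to its proper faces. A cycle cannot consist of face arcs alone. By (2), any other cycle would give a cycle of $\rhd$. Hence we can number the cells $D_0,\dots,D_s$ so that all arcs increase the index. Then $D_s=\{0\}$, and each set $U_i=\bigcup_{j\ge i}D_j$ is closed.

Let $Z_i$ be the set of vectors whose first $k$ entries are within distance $\rho$ of $U_i$, where $\rho$ is chosen below. The first $k$ entries of any direction of $Z_i$ lie in $U_i$. For $T\in\Gamma$, define the Presburger test
$$T_i=\{x\in T\mid x+\infty m\in T\text{ for all }m\in U_i\}.$$
Replace each edge that uses $T$ by parallel edges that use $T_0,\dots,T_s$, with levels $0,\dots,s$. Open edges get level $0$. Since $T_s=T$, the steps of the machine are unchanged.

*Condition S2.* Let $x\in T$, and let $i$ be least with $x\in T_i$. If $i=0$ there is nothing to prove. Otherwise $x$ lies in the set $\{x'\in T\mid x'+\infty a\notin T\}$, where $a$ is any vector of $D_{i-1}$.

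Split this set into aligned linear sets $p+\mathbb N(F)$. For $b=\sum_{f\in F}f$, the base $p$ witnesses $a\rhd b$, so $b\in U_i$. By alignment, $\mathbb N(F)$ lies in the closure of the cell of $b$, and hence in $U_i$. Choose $\rho$ above the norms of all the finitely many bases $p$ that arise in this way. Then $x$ is within distance $\rho$ of $U_i$.

*Condition S1.* Let $x\in T_i$ and $m,m'\in U_i$. We know that $x+\infty m\in T$, and we must show that $x+n!\,m+\infty m'\in T$ for large $n$. As there are finitely many cells, $n$ can then be chosen independently of $m'$. Suppose that this fails.

Put $m_\tau=(1-\tau)m'+\tau m$. The set of rational $\tau\in[0,1]$ with $x+\infty m_\tau\in T$ is a finite union of intervals with rational endpoints. It contains $0$ and $1$. By our assumption it contains no sufficiently small $\tau>0$. Let $\sigma>0$ be the infimum of its positive elements.

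Choose $\tau\ge\sigma$ in the set such that $m_\sigma$ lies in the closure of the cell of $m_\tau$. Membership fails just above $0$, so $x$ witnesses $m'\rhd m_\tau$. By (2), $m'\rhd m_\sigma$. Membership also fails just below $\sigma$, so $x$ witnesses $m_\sigma\rhd m'$. This contradicts acyclicity. ∎

**Related problems.** Approximators answer more than reachability questions, as observed in [9]. The argument for invariants below is Leroux's [13], [14].

**Theorem VII.3.** For stratified machines, and hence in all the decidable cases above, the following can be done in Ackermannian time.

1. Decide whether the set reachable from a semilinear set is finite, and whether it is contained in a given semilinear set.
2. Given semilinear sets $U,V$ of configurations with no run from $U$ to $V$, compute a semilinear inductive invariant that contains $U$ and is disjoint from $V$.

*Proof.* Treat the state as an extra coordinate. By Theorem V.4 and Lemma IV.4, the sets $\mathrm{post}^*(U)$ and $\mathrm{pre}^*(V)$ have approximators within themselves, uniformly in $U$ and $V$.

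(1) The set $\mathrm{post}^*(U)$ is finite if and only if all outputs of its approximator on the whole space have dimension zero. It is contained in $S$ if and only if there is no output on the complement of $S$.

(2) Let $D$ be the set of configurations outside $U\cup V$. While $D\ne\emptyset$, proceed as follows.

- Let $S$ be the union of the outputs for $\mathrm{post}^*(U)$ on $D$, and put $V'=V\cup(D\setminus S)$.
- Let $D'$ be the union of the outputs for $\mathrm{pre}^*(V')$ on $S$, and put $U'=U\cup(S\setminus D')$.

There is no run from $U'$ to $V'$, and the complement of $U'\cup V'$ is $D'$.

Suppose that $\dim D'=\dim D$. Then some linear set of this dimension lies in an output of each of the two calls. By Lemma IV.2 it is filled by both $\mathrm{post}^*(U)$ and $\mathrm{pre}^*(V')$. These sets would then intersect, which is impossible.

So the dimension drops, and we continue with $U'$ and $V'$. After at most $d+1$ rounds the two sets are complementary. The first of them is the required invariant. ∎

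## VIII. Conclusion

For Presburger transitions applicable to all counters, openness is the exact boundary of decidability. On designated counters, the polyhedral transitions that can be added to the open ones are exactly the nested and anchored ones, and the Presburger tests that can be added are exactly the acyclic ones. Every decidable case is Ackermann-complete and has semilinear certificates of non-reachability.

Three questions remain.

1. The undecidability halves of Theorems III.4 and III.5 use open transitions that are not monotone. With only VASS updates available, some further sets $\Gamma$ are decidable. For example, the tests $x\le y$ and $x\ge y$ on one pair of counters reduce to a single zero test. What is the classification over this smaller base? We do not know the answer even for the two tests $z=0\wedge x\le y$ and $z=0\wedge x\ge y$.
2. Is there a common generalization of Theorems III.4 and III.5 to arbitrary Presburger relations on designated counters?
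3. Is semilinearity decidable for stratified machines, and what is their complexity in fixed dimension?
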